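\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{warning}[thm]{Warning}
\numberwithin{equation}{subsection}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Db}{\mathrm{D}^b}

\begin{document}

\title{Exceptional collections on abelian Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Regular semisimple Hessenberg varieties interpolate between the flag variety and the permutohedral toric variety, both of which have full exceptional collections. We construct such a collection for every abelian Hessenberg variety of type $A$. In particular, every Fano regular semisimple Hessenberg variety of type $A$ has one. The collection comes from a semiorthogonal decomposition of the universal family into partial Grothendieck--Springer resolutions. As an application, we decompose the derived categories of the regular nilpotent members of the family into derived categories of cohomology rings of Grassmannians. We also compute the multiplicities in these decompositions. Non-abelian Hessenberg functions are not treated.
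\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hessenberg varieties and their derived categories}
Set $V=\BC^n$ and $\fg=\operatorname{End}(V)$. A \emph{Hessenberg function} is a nondecreasing map $h\colon\{1,\dots,n\}\to\{1,\dots,n\}$ with $h(i)\geqslant i$. For $x\in\fg$ it defines a closed subscheme of the variety of complete flags,
\[
\Hess(h,x)=\{V_1\subset\dots\subset V_n=V\mid xV_i\subset V_{h(i)}\text{ for all }i\}.
\]
For a regular semisimple $s$, De Mari, Procesi and Shayman \cite{DPS} showed that $\Hess(h,s)$ is smooth and that the centralizer of $s$ acts on it with $n!$ fixed points. It therefore has a Bia{\l}ynicki-Birula paving by $n!$ affine spaces.

For a scheme $Y$ we write $\Db(Y)$ for the bounded derived category of coherent sheaves. It is a folklore problem whether $\Db(Y)$ has a full exceptional collection when $Y$ is smooth, projective and carries a torus action with finitely many fixed points. The paving alone does not provide one. For generalized flag varieties of all types, a collection was constructed only recently, by Samokhin and van der Kallen \cite{SK}.

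Among Hessenberg varieties, the two extreme cases are known. The function $h=(n,\dots,n)$ gives the flag variety, treated by Kapranov \cite{Ka}. The function $h=(2,3,\dots,n,n)$ gives the permutohedral variety. It is covered by Kawamata's theorem on toric varieties \cite{Kaw}, and Castravet and Tevelev \cite{CT} found an $S_n$-invariant collection on it. In this paper we solve the problem for abelian Hessenberg functions.

\subsection{Abelian Hessenberg functions}
The function $h$ is called \emph{abelian} if
\[
h(i)=n\quad\text{for all } i>h(1).
\]
Equivalently, the span of the matrix units $E_{ij}$ with $i>h(j)$ is a commutative Lie algebra.

The cohomology of these varieties is well understood. As $s$ varies, the monodromy action on $H^*(\Hess(h,s),\BC)$ factors through $S_n$, and Brosnan and Chow \cite{BC} expressed its character through the chromatic quasisymmetric function. For abelian $h$, each cohomology group is a sum of permutation modules on subsets of $\{1,\dots,n\}$. This was shown by Harada and Precup \cite{HP} and by Cho and Huh \cite{CH}; see also \cite{AN}. The ungraded statement goes back to Stanley and Stembridge \cite{SS}. Theorem \ref{thm_B} below is a categorical counterpart of this decomposition.

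\subsection{Main results}

\subsubsection{Exceptional collections}

\begin{thmx}\label{thm_A}
Let $h$ be an abelian Hessenberg function and let $s\in\fg$ be regular semisimple. Then $\Db(\Hess(h,s))$ has a full exceptional collection.
\end{thmx}

\begin{cor}\label{cor_Fano}
Every connected regular semisimple Hessenberg variety of type $A$ that is Fano has a full exceptional collection.
\end{cor}

\begin{warning}
We do not settle the problem for all Hessenberg functions. Among connected varieties, the smallest case covered neither by Theorem \ref{thm_A} nor by \cite{Kaw} is $h=(2,4,4,5,5)$. Remark \ref{rem_stop} explains where our argument stops.
\end{warning}

\subsubsection{A decomposition in families}
Recall that $x\in\fg$ is \emph{regular} if $V$ is a cyclic $\BC[x]$-module. Throughout the paper, $T$ denotes either the whole space $\fg$ or a single regular element $\{x\}$. Let $\Hess(h,T)\to T$ be the family of Hessenberg schemes. For $0\leqslant j\leqslant n$ set
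\[
\widetilde T_j=\{(x,U)\in T\times\Gr(j,V)\mid xU\subset U\},
\]
with its natural scheme structure. Thus $\widetilde\fg_j$ is the Grothendieck--Springer resolution attached to $\Gr(j,V)$, and $\widetilde T_0=\widetilde T_n=T$.

\begin{thmx}\label{thm_B}
Let $h$ be abelian. There are integers $c_0,\dots,c_n\geqslant0$, independent of $T$, such that $\Db(\Hess(h,T))$ has a $T$-linear semiorthogonal decomposition consisting of $c_j$ copies of $\Db(\widetilde T_j)$ for $0\leqslant j\leqslant n$, in some order.
\end{thmx}

Here $T$-linearity means that the embeddings of the components commute with tensoring by perfect complexes on $T$. The same proof applies to Hessenberg schemes in partial flag varieties, see Section \ref{sec_end}.

The theorem also covers singular fibers.

\begin{cor}\label{cor_nilp}
Let $h$ be abelian and let $e\in\fg$ be regular nilpotent. Then $\Db(\Hess(h,e))$ has a semiorthogonal decomposition into $c_j$ copies of the bounded derived category of finitely generated modules over $H^*(\Gr(j,V),\BC)$, for $0\leqslant j\leqslant n$. The cohomology ring is regarded here as an ungraded algebra.
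\end{cor}

\begin{remark}
For $h=(2,3,3)$ we get a family of sextic del Pezzo surfaces. A decomposition for families of such surfaces was found by Kuznetsov \cite{Ku}.
\end{remark}

The proof of Theorem \ref{thm_B} runs as follows. Forget one subspace of the flag, together with the Hessenberg condition in which it occurs. In favorable cases, recovering it amounts to choosing a subspace in the kernel, or a quotient of the cokernel, of a map of tautological bundles. The Quot formula of Jiang and Toda \cite{J1,To,J2} decomposes the kernel side into copies of the cokernel side, or the other way around, depending on which of the two bundles has larger rank. We show that for abelian $h$ there is always a subspace for which the ranks point in the required direction. Moreover, the resulting pieces are simpler Hessenberg schemes of the same kind.

\begin{remark}
Relations between Hessenberg varieties in partial flag varieties, by blow-ups and projective bundles, were used by Kiem and Lee \cite{KL} to study cohomology. On the combinatorial level our moves are square switches of webs, and the procedure is related to the annular evaluation of Queffelec and Rose \cite{QR}. In those settings a relation can be used in either direction, because subtraction is allowed. A semiorthogonal decomposition requires a sequence of moves without subtraction.
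\end{remark}

\subsubsection{The multiplicities}
Set $N=\lfloor n/2\rfloor$. Put $m_j=c_j+c_{n-j}$ for $j<n/2$, and $m_{n/2}=c_{n/2}$ if $n$ is even. For $0\leqslant i\leqslant N$, let $x_i$ have Jordan blocks of sizes $i$ and $n-i$ with distinct eigenvalues. Let $\chi_i$ be the topological Euler characteristic of $\Hess(h,x_i)$, and set $\chi_{-1}=0$ and $\chi_{N+1}=\chi_N$.

\begin{thmx}\label{thm_C}
For the decomposition constructed in the proof of Theorem \ref{thm_B}, we have
\[
m_j=2\chi_j-\chi_{j-1}-\chi_{j+1}\qquad(0\leqslant j\leqslant N).
\]
In particular, the total number of components is the Euler characteristic of the regular nilpotent Hessenberg variety.
\end{thmx}

\subsection{Structure of the paper}
Section \ref{sec_gen} introduces Hessenberg schemes in partial flag varieties and adapts the Quot formula to them. Theorem \ref{thm_B} is proved in Section \ref{sec_B}. Section \ref{sec_A} deduces Theorem \ref{thm_A} and the two corollaries. Section \ref{sec_C} contains the proof of Theorem \ref{thm_C} and two examples.

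\section{Generalities on Hessenberg schemes and the Quot formula}\label{sec_gen}

\subsection{Hessenberg schemes in partial flag varieties}

\begin{defn}
A \emph{datum} is a pair $(D,R)$. Here $D\subset\{0,\dots,n\}$ contains $0$ and $n$, and $R$ is a set of pairs $(a,b)\in D\times D$ with $a\leqslant b$.
\end{defn}

Let $\Fl(D)$ be the variety of flags $(V_a)_{a\in D}$ in $V$ with $\dim V_a=a$. We set
\[
X(D,R)=\{(x,V_\bullet)\in T\times\Fl(D)\mid xV_a\subset V_b\text{ for all }(a,b)\in R\}.
\]
As a scheme, this is the common zero locus of the maps of tautological bundles $V_a\to V/V_b$ induced by $x$.

We say that $(a',b')$ \emph{dominates} $(a,b)$ if $a\leqslant a'$ and $b'\leqslant b$. We say that $R$ \emph{implies} $(a,b)$ if $a=0$, or $b=n$, or $(a,b)$ is dominated by an element of $R$. Adding an implied pair from $D\times D$ to $R$ does not change the scheme $X(D,R)$.

Let $P\subset\operatorname{GL}(V)$ be the stabilizer of the standard flag in $\Fl(D)$, with Lie algebra $\fp$. Let $H(R)\subset\fg$ be spanned by the matrix units $E_{ij}$ for which no $(a,b)\in R$ satisfies $j\leqslant a$ and $i>b$. This is a $P$-submodule containing $\fp$. The scheme $X(D,R)$ is the zero locus of the section given by $x$ of the homogeneous bundle with fiber $\fg/H(R)$.

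The next lemma is standard, cf.\ \cite{DPS}. We include the proof.

\begin{lemma}\label{lem_dim}
(a) The scheme $X(D,R)$ is a local complete intersection of pure dimension $\dim T+\dim H(R)-\dim\fp$.

(b) If $T=\{s\}$ with $s$ regular semisimple, then $X(D,R)$ is smooth.
\end{lemma}

\begin{proof}
Write $H=H(R)$. If $T=\fg$, then $X(D,R)$ is a vector bundle over $\Fl(D)$ with fiber $H$, and (a) is clear.

Let $T=\{x\}$ and let $Y$ be an irreducible component of $X(D,R)$. Since $X(D,R)$ is locally cut out by $\dim\fg/H$ equations, it suffices to show that $\dim Y\leqslant\dim H/\fp$.

The centralizer of $x$ in $\operatorname{GL}(V)$ is the group of units of $\BC[x]$, so it is connected and commutative. It preserves $Y$, and by Borel's theorem it fixes a point of $Y$. Hence $Y$ contains an $x$-stable flag. The $x$-stable flags in $Y$ are the zeros of a section of the bundle with fiber $H/\fp$. There are finitely many of them, because $V$ is a cyclic $\BC[x]$-module. Krull's theorem now gives $\dim Y\leqslant\dim H/\fp$.

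For (b) we may take $s$ diagonal. The points of $X(D,R)$ at which the defining section is not transversal form a closed set, stable under the diagonal torus. If this set is nonempty, it contains a coordinate flag. Let $\fp'\subset H'$ be the conjugates of $\fp\subset H$ attached to this flag. Up to sign, the derivative of the section there is the map $\fg/\fp'\to\fg/H'$ induced by $\operatorname{ad}s$. It is surjective, since $\operatorname{ad}s$ is invertible on $\fg/\fp'$. So the section is transversal at all its zeros.
\end{proof}

\subsection{The Quot formula}
Let $S$ be a Cohen--Macaulay quasi-projective complex scheme of pure dimension. Let $\psi\colon E\to F$ be a map of vector bundles on $S$, of ranks $e$ and $f$. For $d\geqslant0$ consider the zero schemes
\begin{align*}
K_d(\psi)&=\{E'\subset E\mid \operatorname{rk}E'=d,\ \psi(E')=0\}\subset\Gr_S(d,E),\\
C_d(\psi)&=\{F'\subset F\mid \operatorname{rk}F/F'=d,\ \psi(E)\subset F'\}\subset\Gr_S(f-d,F).
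\end{align*}
We put $K_d(\psi)=\varnothing$ for $d>e$ and $C_d(\psi)=\varnothing$ for $d>f$. Call $\psi$ \emph{good} if each nonempty $K_d(\psi)$ has pure codimension $df$ and each nonempty $C_d(\psi)$ has pure codimension $de$.

The following formula was conjectured by Jiang \cite{J1}. It was proved by Toda \cite{To} over a smooth base and by Jiang \cite{J2} over an arbitrary base in characteristic zero.

\begin{thm}[\cite{To,J2}]\label{thm_quot}
Let $\psi$ be good.

(a) If $e\geqslant f$, then $\Db(K_d(\psi))$ has an $S$-linear semiorthogonal decomposition into $\binom{e-f}{i}$ copies of $\Db(C_{d-i}(\psi))$, for $0\leqslant i\leqslant\min(d,e-f)$.

(b) If $f\geqslant e$, then $\Db(C_d(\psi))$ has an $S$-linear semiorthogonal decomposition into $\binom{f-e}{i}$ copies of $\Db(K_{d-i}(\psi))$, for $0\leqslant i\leqslant\min(d,f-e)$.
\end{thm}

The references state the formula for derived zero loci. For a good $\psi$ the defining sections are regular, so these are the ordinary zero schemes. Parts (a) and (b) are exchanged by dualizing $\psi$.

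\begin{defn}
Let $Y$ be a scheme over $T$. An \emph{elementary reduction} of $Y$ is a presentation of $Y$ as in (a) or (b), with $S$ a scheme over $T$. Its \emph{pieces} are the nonempty schemes that occur in the resulting decomposition, taken with their multiplicities. We say that $Y$ \emph{reduces} to a class of schemes if finitely many elementary reductions, applied to $Y$ and then successively to the pieces, leave only pieces in that class.
\end{defn}

A semiorthogonal decomposition of a component refines the ambient decomposition. So any reduction gives a $T$-linear semiorthogonal decomposition of $\Db(Y)$ into the derived categories of the final pieces.

\subsection{Two elementary reductions}

\begin{lemma}\label{lem_forget}
If $c\in D\setminus\{0,n\}$ occurs in no pair of $R$, then $X(D,R)$ reduces to copies of $X(D\setminus\{c\},R)$.
\end{lemma}

\begin{proof}
The first scheme is a Grassmann bundle over the second. Apply Theorem \ref{thm_quot}(a) with $F=0$.
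\end{proof}

\begin{lemma}\label{lem_switch}
Let $(D,R)$ be a datum and let $p<p'\leqslant q<q'$ be elements of $D$. Assume that:
\begin{enumerate}
\item[(i)] no element of $D$ lies strictly between $p$ and $p'$, or strictly between $q$ and $q'$;
\item[(ii)] $R$ implies $(p,q)$ and $(p',q')$;
\item[(iii)] no $(a,b)\in R$ satisfies both $a>p$ and $b<q'$.
\end{enumerate}
Then $x$ induces a good map $\psi\colon V_{p'}/V_p\to V_{q'}/V_q$ on $S=X(D,R)$. Moreover,
\begin{align*}
K_d(\psi)&=X\bigl(D\cup\{p+d\},\,R\cup\{(p+d,q)\}\bigr)&&(0\leqslant d\leqslant p'-p),\\
C_d(\psi)&=X\bigl(D\cup\{q'-d\},\,R\cup\{(p',q'-d)\}\bigr)&&(0\leqslant d\leqslant q'-q).
\end{align*}
\end{lemma}

\begin{proof}
The scheme $S$ is Cohen--Macaulay of pure dimension by Lemma \ref{lem_dim}(a), and $\psi$ is well defined by (ii). By (i),
\[
\Gr_S(d,V_{p'}/V_p)=X(D\cup\{p+d\},R).
\]
On this scheme, the equation $\psi(V_{p+d}/V_p)=0$ is equivalent to $xV_{p+d}\subset V_q$, for points with values in any ring. This gives the formula for $K_d(\psi)$. The formula for $C_d(\psi)$ follows in the same way.

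It remains to compute the codimensions. By (ii), the space $H(R)$ contains no $E_{ij}$ with $j\leqslant p$ and $i>q$, and none with $j\leqslant p'$ and $i>q'$. By (iii), it contains every $E_{ij}$ with $p<j\leqslant p'$ and $q<i\leqslant q'$. Hence adding $(p+d,q)$ to $R$ lowers $\dim H(R)$ by exactly $d(q'-q)$. Adding $(p',q'-d)$ lowers it by exactly $d(p'-p)$. By Lemma \ref{lem_dim}(a), the map $\psi$ is good.
\end{proof}

\section{Proof of Theorem \ref{thm_B}}\label{sec_B}

For $0\leqslant a\leqslant b\leqslant n$ set
\[
Z(a,b)=X(\{0,a,b,n\},\{(a,b)\}).
\]
Note that $Z(j,j)=\widetilde T_j$. We first reduce to the schemes $Z(a,b)$, and then to those with $a=b$.

\subsection{Reduction to a single condition}
Let $0<k<n$. A datum $(D,R)$ is called \emph{$k$-abelian} if $k\in D$ and $a\leqslant k\leqslant b$ for all $(a,b)\in R$.

\begin{prop}\label{prop_ladder}
If $(D,R)$ is $k$-abelian, then $X(D,R)$ reduces to schemes of the form $Z(a,b)$.
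\end{prop}

\begin{proof}
\textbf{Step 1.} We put the datum in a normal form. Add the pairs $(0,k)$ and $(k,n)$ to $R$, and then delete every pair dominated by a different one. This does not change the scheme. By Lemma \ref{lem_forget}, we may also remove from $D$ all elements other than $0$ and $n$ that occur in no remaining pair.

If $(k,k)$ remains, it is the only pair left, and we have $Z(k,k)$. Otherwise the remaining pairs are $(a_0,b_0),\dots,(a_{m+1},b_{m+1})$ with $m\geqslant0$ and
\begin{equation}\label{eq_normal}
0\leqslant a_0<a_1<\dots<a_{m+1}=k=b_0<b_1<\dots<b_{m+1}\leqslant n.
\end{equation}
Assume from now on that $(D,R)$ has this form, and write $X=X(D,R)$. We argue by induction on $m$.

\textbf{Step 2.} Suppose that $m\geqslant1$ and $a_2-a_0\geqslant b_2-b_0$. Apply Lemma \ref{lem_switch} to the datum
\[
\bigl(D\setminus\{a_1\},\ R\setminus\{(a_1,b_1)\}\bigr)\quad\text{with}\quad(p,p',q,q')=(a_0,a_2,b_1,b_2).
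\]
Conditions (i) and (iii) follow from \eqref{eq_normal}. Condition (ii) holds because $(a_0,b_0)$ dominates $(a_0,b_1)$, and $(a_2,b_2)$ belongs to the datum.

We have $X=K_{a_1-a_0}(\psi)$. The source of $\psi$ has rank $a_2-a_0$, which is at least the rank $b_2-b_1$ of its target. So Theorem \ref{thm_quot}(a) applies. Each piece is obtained by adding a pair $(a_2,b')$ with $b_1\leqslant b'\leqslant b_2$. Its datum is $k$-abelian, and its normal form has the pairs
\[
(a_0,b_0),\quad(a_2,b'),\quad(a_i,b_i)\ \text{ for }3\leqslant i\leqslant m+1.
\]
Thus $m$ has dropped by one.

\textbf{Step 3.} Suppose that $m\geqslant1$ and $a_2-a_0<b_2-b_0$. This time apply Lemma \ref{lem_switch} to the datum
\[
\bigl(D\setminus\{b_1\},\ R\setminus\{(a_1,b_1)\}\bigr)\quad\text{with}\quad(p,p',q,q')=(a_0,a_1,b_0,b_2).
\]
Again (i) and (iii) follow from \eqref{eq_normal}. Condition (ii) holds because $(a_0,b_0)$ belongs to the datum, and $(a_2,b_2)$ dominates $(a_1,b_2)$.

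Now $X=C_{b_2-b_1}(\psi)$. The target of $\psi$ has rank $b_2-b_0$, which exceeds the rank $a_1-a_0$ of its source. So Theorem \ref{thm_quot}(b) applies. Each piece is obtained by adding a pair $(a',b_0)$ with $a_0\leqslant a'\leqslant a_1$. Its datum is $k$-abelian, and its normal form has the pairs
\[
(a',b_0),\quad(a_i,b_i)\ \text{ for }2\leqslant i\leqslant m+1.
\]
Again $m$ has dropped by one.

\textbf{Step 4.} Let $m=0$, so that $R=\{(a,k),(k,b)\}$ with $a<k<b$.

If $2k\geqslant n$, apply Lemma \ref{lem_switch} to $S=Z(k,b)$ with $(p,p',q,q')=(0,k,k,b)$. Then $X=K_a(\psi)$, and the ranks satisfy $k\geqslant b-k$. By Theorem \ref{thm_quot}(a) and Lemma \ref{lem_forget}, the scheme $X$ reduces to the $Z(k,b')$ with $k\leqslant b'\leqslant b$.

If $2k<n$, apply Lemma \ref{lem_switch} to $S=Z(a,k)$ with $(p,p',q,q')=(a,k,k,n)$. Then $X=C_{n-b}(\psi)$, and the ranks satisfy $k-a<n-k$. By Theorem \ref{thm_quot}(b) and Lemma \ref{lem_forget}, the scheme $X$ reduces to the $Z(a',k)$ with $a\leqslant a'\leqslant k$.
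\end{proof}

\subsection{A single condition}
The fibers of $Z(a,b)\to T$ are Grassmannians of subrepresentations for the Kronecker quiver. The recursion below is a geometric form of the reflection functors for this quiver.

\begin{prop}\label{prop_kron}
Every $Z(a,b)$ reduces to the schemes $\widetilde T_j$, $0\leqslant j\leqslant n$.
\end{prop}

\begin{proof}
If $a=b$, there is nothing to prove. If $a=0$ or $b=n$, then $Z(a,b)$ is the product of $T$ and a Grassmannian, so it reduces to copies of $T=\widetilde T_0$ by Lemma \ref{lem_forget}. Assume that $0<a<b<n$.

\textbf{Step 1.} We treat the pairs with $a+b\leqslant n$ by increasing induction on $a+b$. On $T\times\Gr(a,V)$ consider the map $\psi\colon V_a\to V/V_a$. By Lemma \ref{lem_switch} it is good, and
\[
Z(a,b)=C_{n-b}(\psi),\qquad K_{a'}(\psi)=Z(a',a).
\]
Since $n-a\geqslant b>a$, Theorem \ref{thm_quot}(b) applies. The pieces are
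\begin{equation}\label{eq_down}
\binom{n-2a}{n-b-a'}\text{ copies of }Z(a',a),\qquad\max(0,2a-b)\leqslant a'\leqslant a.
\end{equation}
They satisfy $a'+a<a+b\leqslant n$, so the induction hypothesis covers them.

\textbf{Step 2.} We treat the pairs with $a+b>n$ by decreasing induction on $a+b$. On $T\times\Gr(b,V)$ consider the good map $\psi\colon V_b\to V/V_b$. Then
\[
Z(a,b)=K_a(\psi),\qquad C_{n-b'}(\psi)=Z(b,b').
\]
Since $b>n-b$, Theorem \ref{thm_quot}(a) applies. The pieces are of the form $Z(b,b')$ with $b'\geqslant b$. They satisfy $b+b'>a+b>n$, so the induction hypothesis covers them as well.
\end{proof}

\subsection{End of the proof}\label{sec_end}
By Propositions \ref{prop_ladder} and \ref{prop_kron}, the scheme $X(D,R)$ reduces to the $\widetilde T_j$ for every $k$-abelian datum. The steps of this reduction and their multiplicities depend only on the datum, and not on $T$.

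Let $h$ be abelian. Then $\Hess(h,T)=X(D,R)$ with
\[
D=\{0,1,\dots,n\},\qquad R=\{(i,h(i))\mid h(i)<n\}.
\]
If $h(1)=n$, then $R$ is empty and Lemma \ref{lem_forget} suffices. Otherwise set $k=h(1)$. Every $(i,h(i))\in R$ satisfies $i\leqslant k$ because $h$ is abelian, and $h(i)\geqslant k$ because $h$ is nondecreasing. So the datum is $k$-abelian. This proves Theorem \ref{thm_B}. \qed

\begin{remark}\label{rem_stop}
The abelian hypothesis enters through condition (i) of Lemma \ref{lem_switch}. It separates the subspaces to which $x$ is applied from the subspaces that receive their images. For a general $h$ the two sequences are interleaved. The subspace created by the Quot formula is then not comparable with all the remaining members of the flag, and the pieces are no longer of the form $X(D,R)$.
\end{remark}

\section{Proof of Theorem \ref{thm_A} and of the corollaries}\label{sec_A}

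\subsection{Regular semisimple fibers}
Let $T=\{s\}$ with $s$ regular semisimple. By Lemma \ref{lem_dim}(b), the scheme $\widetilde T_j$ is reduced. It consists of the $\binom nj$ subspaces spanned by $j$ eigenvectors of $s$. So $\Db(\widetilde T_j)$ is generated by $\binom nj$ mutually orthogonal exceptional objects. By Theorem \ref{thm_B}, their images form a full exceptional collection on $\Hess(h,s)$. This proves Theorem \ref{thm_A}. \qed

\subsubsection{Proof of Corollary \ref{cor_Fano}}
Abe, Fujita and Zeng \cite{AFZ} showed that a connected $\Hess(h,s)$ is Fano if and only if $h(i)=\min(i+r,n)$ for an integer $r$ with $(n-1)/2\leqslant r\leqslant n-1$. For such an $h$ and for $i>h(1)=r+1$, we have $i+r\geqslant2r+2>n$. Hence $h$ is abelian, and Theorem \ref{thm_A} applies. \qed

\subsection{Regular nilpotent fibers}
Let $T=\{e\}$ with $e$ regular nilpotent. Then $\widetilde T_j$ is the zero scheme of the vector field on $\Gr(j,V)$ defined by $e$. By the theorem of Akyildiz and Carrell \cite{AC}, this is a finite scheme whose coordinate ring is isomorphic to $H^*(\Gr(j,V),\BC)$. Corollary \ref{cor_nilp} therefore follows from Theorem \ref{thm_B}. \qed

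\section{The multiplicities}\label{sec_C}

\subsection{Proof of Theorem \ref{thm_C}}
Take $T=\fg$. For a scheme $Y$ over $\fg$, write $Y_x$ for its fiber over $x$.

\begin{lemma}\label{lem_euler}
Let $Y_1,\dots,Y_l$ be the pieces of an elementary reduction of $Y$, listed with multiplicity. Then $\chi(Y_x)=\sum_t\chi((Y_t)_x)$ for every $x\in\fg$.
\end{lemma}

\begin{proof}
By symmetry we may assume that we are in case (a) of Theorem \ref{thm_quot}. Take a point of $S$ at which $\operatorname{coker}\psi$ has dimension $u$. Then $\ker\psi$ has dimension $e-f+u$ there. The fibers of $K_d(\psi)$ and $C_{d-i}(\psi)$ over this point are Grassmannians, of Euler characteristics $\binom{e-f+u}{d}$ and $\binom{u}{d-i}$. Vandermonde's identity says that
\[
\binom{e-f+u}{d}=\sum_i\binom{e-f}{i}\binom{u}{d-i}.
\]
It remains to stratify $S_x$ by the value of $u$ and to sum over the strata.
\end{proof}

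Applying the lemma at each step of the reduction, we get
\[
\chi(\Hess(h,x))=\sum_{j=0}^nc_j\,\chi\bigl((\widetilde\fg_j)_x\bigr)\qquad\text{for all }x\in\fg.
\]
An $x_i$-stable subspace is determined by the dimensions of its intersections with the generalized eigenspaces of $x_i$. So there are $\min(i,j,n-j)+1$ such subspaces of dimension $j$. Therefore
\[
\chi_i=\sum_{j=0}^Nm_j\bigl(\min(i,j)+1\bigr)\qquad(0\leqslant i\leqslant N).
\]
With our conventions, this gives $\chi_i-\chi_{i-1}=\sum_{j\geqslant i}m_j$ for $0\leqslant i\leqslant N+1$. Subtracting two consecutive equalities yields the formula for $m_j$. The case $i=0$ yields the total number of components. \qed

\subsection{Examples}

\subsubsection{}
Let $n\geqslant3$. For a regular semisimple $s$, the variety $Z(1,n-1)$ is an intersection of two divisors of bidegree $(1,1)$ in $\mathbb{P}^{n-1}\times\mathbb{P}^{n-1}$. By \eqref{eq_down}, its pieces are one copy of $\widetilde T_1$ and $n-2$ copies of $\mathbb{P}^{n-1}$. Passing to complete flags, we find for $h=(n-1,n,\dots,n)$ that
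\[
c_1=(n-2)!,\qquad c_0=n(n-2)\,(n-2)!.
\]
The exceptional collection has length $c_0+nc_1=n!$, as it should.

\subsubsection{}
Let $n=6$. By \eqref{eq_down}, the pieces of $Z(2,4)$ are $Z(2,2)$, two copies of $Z(1,2)$, and $Z(0,2)$. The pieces of $Z(1,2)$ are four copies of $Z(1,1)$ and one copy of $Z(0,1)$. Altogether we obtain one copy of $\widetilde T_2$, eight copies of $\widetilde T_1$ and $27$ copies of $T$. For a regular semisimple $s$ this gives $15+48+27=90$ exceptional objects on the eightfold $Z(2,4)$, which has $90$ torus fixed points.

\end{document}
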